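\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title[The range of existence of periodic solutions]{The range of existence of positive periodic solutions for the one-dimensional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the values of $\la$ for which $(-\De)^s u=\la u+u^p$ in $\R$ has nonconstant positive $2\pi$-periodic solutions. For $\frac12\le s<1$ and every $p>1$, we show that they exist if and only if $\la<-1/(p-1)$, as in the local case. For each $s<\frac12$ this criterion fails for some subcritical exponents, and we prove that, for solutions with one crest per period, it holds exactly when $4^s\ge 2(p+1)/(p+2)$. In an explicit part of this region we also remove the assumption on the shape. Sharp interpolation inequalities on the circle and the set of periods of generalized Benjamin--Ono waves are obtained as applications.
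\end{abstract}

\maketitle

\section{Introduction}

Travelling and standing waves of many nonlocal dispersive models solve semilinear equations for the fractional Laplacian $(-\De)^s$, $0<s<1$, which we normalize so that its symbol is $|\xi|^{2s}$. A basic question about these equations is which features of the case $s=1$ survive without the phase plane. We consider this question for positive periodic classical solutions of
\begin{equation}\label{eq-main}
(-\De)^s u=\la u+u^p \quad\hbox{in }\R,
\end{equation}
where $p>1$. The exponent $p$ is called subcritical if either $s\ge\frac12$, or $s<\frac12$ and $p<2^*_s-1=\frac{1+2s}{1-2s}$.

Barrios, Garc\'ia-Meli\'an and Quaas \cite[Theorem 1.3]{BGQ} proved that for subcritical $p$ there is some $\la_0\ge0$ such that \eqref{eq-main} has a nonconstant positive $2\pi$-periodic solution whenever $\la<-\la_0$. The value of $\la_0$ is not determined there, and the range $-\la_0\le\la<0$ is not treated. For $s=1$ it is classical that such solutions exist if and only if $\la<-1/(p-1)$. At this value the constant solution degenerates, and it does so at the same value for every $s$.

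The exact range is also known for $s=\frac12$, where \eqref{eq-main} is a nonlinear Neumann problem in the disc. See Amick and Toland \cite{AT} for $p=2$, and Guo and Wang \cite{GW} for the nonexistence of nonconstant solutions for all $p>1$. For other values of $s$ and $p=2,3$, Natali, Le and Pelinovsky \cite{NLP1,NLP2} constructed periodic waves and found that the bifurcation from the constant changes direction at $4^s=\frac32$ and $4^s=\frac85$, respectively. Cabr\'e, Csat\'o and Mas \cite{CCM} proved that constrained minimizers are even and monotone in half a period. They ask whether this holds for all periodic solutions, and announce further existence results for large periods. The uniqueness theorems in \cite{FL,JZZ} concern decaying solutions, and the classifications in \cite{JLX,Bo} concern the boundary Yamabe equation. To our knowledge, nonexistence up to the bifurcation value has not been proved for any $s\in(0,1)$ other than $\frac12$.

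Our first result settles the problem for $s\ge\frac12$, with no assumption on the shape or the energy of the solutions.

\begin{theorem}\label{th-1}
Let $\frac12\le s<1$ and $p>1$. Then \eqref{eq-main} has a nonconstant positive $2\pi$-periodic solution if and only if $\la<-1/(p-1)$.
\end{theorem}

For $s<\frac12$ the answer depends on the exponent
\[
p_s:=\frac{2(4^s-1)}{2-4^s},\qquad\hbox{so that}\qquad p\le p_s\iff 4^s\ge\frac{2(p+1)}{p+2}.
\]
Since $p_s+1=(2^{1-2s}-1)^{-1}<((1-2s)\log2)^{-1}$, we always have $p_s<2^*_s-1$. We say that a nonconstant $2\pi$-periodic function has a \emph{single crest} if, after a translation, it is nondecreasing in $(0,x_1)$ and nonincreasing in $(x_1,2\pi)$ for some $x_1$. No symmetry is required.

\begin{theorem}\label{th-2}
Let $0<s<\frac12$ and $1<p<2^*_s-1$.
\begin{itemize}
\item[(a)] If $p\le p_s$, then \eqref{eq-main} has a positive $2\pi$-periodic solution with a single crest if and only if $\la<-1/(p-1)$.
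\item[(b)] If $p>p_s$, there is $\la_0<1/(p-1)$ such that \eqref{eq-main} has such a solution for every $\la<-\la_0$.
\end{itemize}
\end{theorem}

Thus the local criterion is valid for all subcritical exponents if and only if $s\ge\frac12$. In part of the region $p\le p_s$ we can again treat arbitrary solutions.

\begin{theorem}\label{th-3}
Let $0<s<\frac12$, and assume that
\[
1<p\le\min\Big\{2,\frac23\,p_s\Big\}\qquad\hbox{or}\qquad 1<p\le\frac{s}{8(1-2s)}.
\]
Then \eqref{eq-main} has a nonconstant positive $2\pi$-periodic solution if and only if $\la<-1/(p-1)$.
\end{theorem}

By Theorem \ref{th-2}(b), the order of the second bound as $s\to\frac12$ cannot be improved. We expect Theorem \ref{th-3} to hold for all $p\le p_s$, but we have not proved this: for the remaining exponents, solutions with several crests are not excluded. Nor do we determine the best $\la_0$ when $p>p_s$.

The existence statements follow from a standard expansion around the constants, and the main work is in the nonexistence ones. For Theorem \ref{th-1} we square the equation and compare with a local inequality. For Theorem \ref{th-2} we regard the solution as a function of $\cos x$ and show that its first three derivatives are nonnegative. This gives a sign to an identity of Kazdan--Warner type \cite{KW}.

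Section \ref{sect-exist} contains the existence results, and Section \ref{sect-half} the proof of Theorem \ref{th-1}. Solutions with a single crest are studied in Section \ref{sect-crest}. Theorems \ref{th-2} and \ref{th-3} are proved in Sections \ref{sect-KW} and \ref{sect-all}, and Section \ref{sect-ex} gives some examples.

\section{Existence of periodic solutions: minimization}\label{sect-exist}

For a $2\pi$-periodic function $v=\sum_{k\in\Z}v_ke^{ikx}$ we write
\[
\av{v}=\frac1{2\pi}\int_0^{2\pi}v,\qquad \|v\|_q=\av{|v|^q}^{1/q},\qquad [v]^2=\sum_{k\in\Z}|k|^{2s}|v_k|^2,
\]
and we let $X$ be the space of real periodic functions with $[v]<\infty$. Positive periodic solutions of \eqref{eq-main} are $C^\infty$, by iteration of the Schauder estimates \cite[Proposition 2.8]{Si}. Averaging the equation shows that there are none when $\la\ge0$. From now on we set $\om=-\la>0$.

We use two known facts about the quotient
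\[
Q_\om(v)=\frac{[v]^2+\om\|v\|_2^2}{\|v\|_{p+1}^2},\qquad v\in X\setminus\{0\},
\]
for subcritical $p$. First, its minimum is attained. If $v$ is a minimizer then so is $|v|$, and a multiple of $|v|$ is a positive classical solution of \eqref{eq-main} (\cite[Theorem 1.1 and proof of Lemma 6.1]{BGQ}). Second, a bounded minimizer is, after a translation, even and nonincreasing in $(0,\pi)$ (\cite[Theorem 1.1(a)]{CCM}).

\begin{lemma}\label{lema-exist}
Let $p$ be subcritical. Problem \eqref{eq-main} has a positive $2\pi$-periodic solution with a single crest for every $\om>1/(p-1)$. If $s<\frac12$ and $p>p_s$, the same holds for every $\om>\la_0$, for some $\la_0<1/(p-1)$.
\end{lemma}

\begin{proof}
Constants give $Q_\om=\om$. Hence it is enough to find $v$ with
\begin{equation}\label{eq-test}
[v]^2<\om\big(\|v\|_{p+1}^2-\|v\|_2^2\big).
\end{equation}
For $v=1+\e\cos x+a\e^2\cos2x$ we have $[v]^2=\frac12\e^2+\frac124^sa^2\e^4$, and Taylor's formula gives
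\[
\frac{\|v\|_{p+1}^2-\|v\|_2^2}{p-1}=\frac{\e^2}2+\e^4\Big(\frac{a^2}2+\frac{pa}4-\frac{p(p+2)}{32}\Big)+O(\e^5).
\]
So \eqref{eq-test} holds for small $\e$ if $\om>1/(p-1)$. With $a=p/(4(4^s-1))$ we obtain
\begin{equation}\label{eq-fourth}
[v]^2-\frac{\|v\|_{p+1}^2-\|v\|_2^2}{p-1}=\frac{p\,\e^4}{32}\Big(p+2-\frac{p}{4^s-1}\Big)+O(\e^5).
\end{equation}
If $s<\frac12$ and $p>p_s$, this is negative for small $\e$. Then \eqref{eq-test} holds for some $\om<1/(p-1)$, and therefore for all larger $\om$.
\end{proof}

\section{Nonexistence of periodic solutions: the case $s\ge\frac12$}\label{sect-half}
Let
\[
g(t)=\frac{t^p-t}{p-1},\qquad t>0.
\]
This function is convex, vanishes only at $t=1$, and has its minimum at $t_0=p^{-1/(p-1)}$. If $\om\le1/(p-1)$, then dividing a solution by $\om^{1/(p-1)}$ turns \eqref{eq-main} into
\begin{equation}\label{eq-norm}
(-\De)^su=\mu\,g(u),\qquad 0<\mu=(p-1)\om\le1.
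\end{equation}
In particular $\av{g(u)}=0$.

The next lemma uses only this last property. Let $u$ be any nonconstant positive $2\pi$-periodic $C^1$ function with $\av{g(u)}=0$. The range of $g(u)$ is an interval $[-G_-,G_+]$ with $G_\pm>0$. The function $g$ maps $J=[\max\{\min u,t_0\},\max u]$ increasingly onto this interval. Put
\[
\Psi(y)=\sqrt{(G_+-y)(y+G_-)}.
\]
If $\kappa>0$, $a=1-\kappa G_-\ge0$ and $b=1+\kappa G_+$, an elementary integration gives
\begin{equation}\label{eq-integral}
\frac2\pi\int_{-G_-}^{G_+}\frac{\Psi(y)}{1+\kappa y}\,dy=\frac{(\sqrt b-\sqrt a)^2}{\kappa^2}=G_+G_-+\frac{(\sqrt{ab}-1)^2}{\kappa^2}\ge G_+G_-.
\end{equation}

\begin{lemma}\label{lema-local}
Let $u$ be as above, and let $W$ be positive and continuous in $J$ and in the rest of the range of $u$. Then
\begin{equation}\label{eq-local}
\av{W(u)u'^2}-\av{g(u)^2}\ge\frac2\pi\int_J\sqrt{W(t)}\,\Psi(g(t))\,dt-G_+G_-.
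\end{equation}
If moreover $g'<\sqrt W\,(1+\kappa g)$ in $J\setminus\{1\}$ for some $\kappa>0$, then $\av{W(u)u'^2}>\av{g(u)^2}$.
\end{lemma}

\begin{proof}
We complete the square, as in the Modica--Mortola argument:
\[
W(u)u'^2\ge2\sqrt{W(u)}\,\Psi(g(u))|u'|-\Psi(g(u))^2.
\]
Since $\av{g(u)}=0$, we have $\av{\Psi(g(u))^2}=G_+G_--\av{g(u)^2}$. In one period $u$ runs through $J$ at least twice, and \eqref{eq-local} follows.

Under the additional hypothesis $1+\kappa g>0$ in $J$, because $g'\ge0$ there. The integral in \eqref{eq-local} is then strictly larger than $\int_J\Psi(g)g'(1+\kappa g)^{-1}dt$, and we conclude by \eqref{eq-integral}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
Existence is contained in Lemma \ref{lema-exist}. Suppose that $u$ is a nonconstant positive $2\pi$-periodic solution of \eqref{eq-norm}. Since
\[
1+pg(t)-g'(t)=\frac{p}{p-1}(t-1)(t^{p-1}-1)>0\quad\hbox{for }t\ne1,
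\]
Lemma \ref{lema-local} with $W=1$ and $\kappa=p$ gives $\av{u'^2}>\av{g(u)^2}$. But $4s\ge2$, so
\[
\av{u'^2}=\sum k^2|u_k|^2\le\sum|k|^{4s}|u_k|^2=\mu^2\av{g(u)^2}\le\av{g(u)^2},
\]
a contradiction.
\end{proof}

\section{Solutions with a single crest. Symmetry and convexity}\label{sect-crest}

In this section $0<s<\frac12$, $p>1$ and $\om>0$ are arbitrary, and $u$ is a positive $2\pi$-periodic solution of \eqref{eq-main} with a single crest.

Let $P_t$ be the Poisson semigroup, with multiplier $e^{-|k|t}$. The function $k\mapsto(k^{2s}+\om)^{-1}$ is bounded, completely monotone, and tends to zero at infinity. By Bernstein's theorem it is the Laplace transform of a finite positive measure $\nu$ on $(0,\infty)$. Therefore
\begin{equation}\label{eq-resolvent}
u=\int_0^\infty P_t(u^p)\,d\nu(t).
\end{equation}
We denote by $S_t$ the action of $P_t$ on functions in $(0,\pi)$ which are extended as odd functions. For $t>0$ and $x,y\in(0,\pi)$ its kernel is
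\begin{equation}\label{eq-kernel}
\frac{\sinh t\,\sin x\sin y}{\pi(\cosh t-\cos(x-y))(\cosh t-\cos(x+y))}\ge c_t\sin x\sin y,\qquad c_t>0.
\end{equation}

We begin with the symmetry of $u$. The idea of testing with a motion of the centres of the level sets comes from continuous Steiner symmetrization, as used in \cite{CHVY}.

\begin{lemma}\label{lema-even}
After a translation, $u$ is even and nonincreasing in $(0,\pi)$.
\end{lemma}

\begin{proof}
Translate so that $\rho=u^p$ has its minimum at $0$. For $\min\rho<r<\max\rho$ we have $\{\rho>r\}\cap(0,2\pi)=(c-l,c+l)$, where $c=c(r)$ and $l=l(r)\in(0,\pi)$. We write $\tilde c,\tilde l$ for the values at another level $\tilde r$. The intervals are nested, so $|c-\tilde c|<\pi$. For a continuous periodic function $\varphi$ set
\[
\Lambda(\varphi)=\int c\,\big(\varphi(c-l)-\varphi(c+l)\big)\,dr.
\]
Clearly $\Lambda(u)=0$. Writing $\rho=\min\rho+\int\mathbf 1_{\{\rho>\tilde r\}}\,d\tilde r$ and expanding in Fourier series, we find $\Lambda(P_t\rho)=\iint c\,K_t\,dr\,d\tilde r$, with
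\[
K_t=\frac4\pi\sum_{k\ge1}e^{-kt}\,\frac{\sin kl\,\sin k\tilde l\,\sin k(c-\tilde c)}{k}=(S_t\mathbf 1_I)(c-\tilde c).
\]
Here $I=(|l-\tilde l|,\min\{l+\tilde l,2\pi-l-\tilde l\})$ is a nonempty subinterval of $(0,\pi)$. So $K_t$ is antisymmetric in $(r,\tilde r)$, and by \eqref{eq-kernel} it has the sign of $c-\tilde c$. Applying $\Lambda$ to \eqref{eq-resolvent} gives
\[
0=\frac12\int_0^\infty\!\!\iint(c-\tilde c)K_t\,dr\,d\tilde r\,d\nu(t).
\]
Thus $c$ is constant almost everywhere, and $u$ is symmetric about this point.
\end{proof}

We may now write $u(x)=U(\cos x)$. The Fourier coefficients of $u$ decay rapidly, so its expansion in Chebyshev polynomials $T_k$ shows that $U\in C^\infty[-1,1]$. We let $P_t$ act on functions of $z=\cos x$ through $P_tT_k=e^{-kt}T_k$. Then \eqref{eq-resolvent} holds for $U$ and can be differentiated in $z$ any number of times.

Differentiation in $x$ commutes with $P_t$, so
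\[
\sin x\,(P_t\phi)'(\cos x)=S_t[\sin(\cdot)\,\phi'(\cos\cdot)](x).
\]
By \eqref{eq-kernel}, if $\phi'\ge0$ and $\phi'\not\equiv0$, then $(P_t\phi)'>0$ in $[-1,1]$ for $t>0$. In particular $U'>0$ in $[-1,1]$. For higher derivatives we have an inequality instead. We write $f^-=\max\{-f,0\}$.

\begin{lemma}\label{lema-kato}
Let $\phi\in C^\infty[-1,1]$, $j\ge2$ and $h(x)=\sin^jx\,(\phi^{(j)}(\cos x))^-$. Then
\[
-\sin^jx\,(P_t\phi)^{(j)}(\cos x)\le S_th(x),\qquad 0<x<\pi,\ t>0.
\]
In particular, $\phi^{(j)}\ge0$ implies $(P_t\phi)^{(j)}\ge0$.
\end{lemma}

\begin{proof}
The function $\Phi=P_t\phi$ solves $\Phi_{tt}+(1-z^2)\Phi_{zz}-z\Phi_z=0$. Differentiating $j$ times in $z$, we see that $H(x,t)=\sin^jx\,\partial_z^j\Phi(\cos x,t)$ satisfies
\[
H_{xx}+H_{tt}=\frac{j(j-1)}{\sin^2x}H\quad\hbox{in }(0,\pi)\times(0,\infty).
\]
The sum $H+S_th$ is nonnegative on the boundary of the half-strip and tends to zero as $t\to\infty$. Where it is negative we have $H<0$, so it is superharmonic there. By the maximum principle $H+S_th\ge0$.
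\end{proof}

\begin{lemma}\label{lema-max}
Let $j\ge2$. If $(U^p)^{(j)}\ge pU^{p-1}U^{(j)}$ in $[-1,1]$, then $U^{(j)}\ge0$.
\end{lemma}

\begin{proof}
Put $S=\int S_t\,d\nu(t)$, $V=pu^{p-1}$ and $h(x)=\sin^jx\,(U^{(j)}(\cos x))^-$. By \eqref{eq-resolvent}, Lemma \ref{lema-kato} and the hypothesis, $h\le S(Vh)$. The function $w=-u'$ is positive in $(0,\pi)$ and satisfies $w=S(Vw)$. Since $S$ is symmetric,
\[
\int_0^\pi Vw\,\big(S(Vh)-h\big)\,dx=0,
\]
and hence $h=S(Vh)$. If $h\not\equiv0$, then \eqref{eq-kernel} gives $h\ge c\sin x$ with $c>0$. This is impossible, because $h=O(x^2)$ as $x\to0$.
\end{proof}

Lemma \ref{lema-max} applies at once with $j=2$. To use it with $j=3$ when $p<2$, we need a quantitative form of convexity. For $0<\theta\le\frac12$ let
\[
\mathcal C_\theta=\{\phi\in C^\infty[-1,1]:\ \phi>0,\ \phi'>0,\ \phi\phi''\ge\theta\phi'^2\}.
\]

\begin{lemma}\label{lema-cone}
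If $\phi\in\mathcal C_\theta$, then $P_t\phi\in\mathcal C_\theta$ for all $t>0$.
\end{lemma}

\begin{proof}
\emph{Step 1. Reduction.} We know that $\Phi=P_t\phi$ satisfies $\Phi>0$ and $\Phi_z>0$. The function $\vartheta(t)=\min_z\Phi\Phi_{zz}/\Phi_z^2$ is locally Lipschitz. At a point of differentiability, $\vartheta'(t)$ equals $\partial_t(\Phi\Phi_{zz}/\Phi_z^2)$ evaluated at any minimum point $z_0$. It is therefore enough to show that the latter is nonnegative whenever $0<\vartheta(t)<\frac12$.

The classical formula
\[
\frac1\pi\,{\rm p.v.}\!\int_{-1}^1\frac{T_k'(\zeta)\sqrt{1-\zeta^2}}{\zeta-z}\,d\zeta=-kT_k(z)
\]
shows that $\Phi_t=N\Phi$, where
\[
Nf(z)=-zf'(z)+\frac1\pi\int_{-1}^1\frac{f'(\zeta)-f'(z)}{\zeta-z}\sqrt{1-\zeta^2}\,d\zeta.
\]
Fix $t$ and $z_0$ as above, and put $f=\Phi(\cdot,t)$ and $\gamma=1/(1-\vartheta(t))\in(1,2)$. The function $f^{1/\gamma}$ is increasing and convex, and its second derivative vanishes at $z_0$. Let $\ell$ be its tangent line at $z_0$, and write
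\[
f=B+E,\qquad B=\max\{\ell,0\}^\gamma.
\]
Then $E\ge0$ is $C^1$ in $[-1,1]$ and smooth near $z_0$, with $E=E'=E''=0$ at $z_0$. If $|z_0|<1$, then also $E'''(z_0)=0$. At $z_0$ we compute
\[
f'^2\,\partial_t\frac{\Phi\Phi_{zz}}{\Phi_z^2}=f\,(Nf)''-2\vartheta f'(Nf)'+f''Nf=\ell^{2\gamma-1}\big(\ell^{1-\gamma}Nf\big)''.
\]
We show that the contributions of $B$ and $E$ to the last expression are both nonnegative.

\smallskip
\emph{Step 2. The contribution of $B$.} Near $z_0$ the function $\ell^{1-\gamma}zB'$ is affine. With $y=\ell(z)>0$ and $Y=\ell(\zeta)$, the quantity $\ell(z)^{1-\gamma}(B'(\zeta)-B'(z))/(\zeta-z)$ is a positive constant times
\[
\frac1{y-Y}\quad\hbox{if }Y\le0,\qquad(\gamma-1)\int_0^1y^{1-\gamma}\big((1-\tau)y+\tau Y\big)^{\gamma-2}d\tau\quad\hbox{if }Y>0.
\]
Both are convex in $y$, since $1<\gamma<2$ makes the integrand log-convex. Hence $\ell^{1-\gamma}NB$ is convex near $z_0$.

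\smallskip
\emph{Step 3. The contribution of $E$.} When we differentiate $\ell^{1-\gamma}NE$ twice at $z_0$, the terms containing $E'''(z_0)$ add up to
\[
-\ell(z_0)^{1-\gamma}E'''(z_0)\Big(z_0+\frac1\pi\int_{-1}^1\frac{\sqrt{1-\zeta^2}}{\zeta-z_0}\,d\zeta\Big).
\]
They are absent if $|z_0|<1$, and the bracket is zero if $z_0=\pm1$. Therefore
\begin{align*}
(\ell^{1-\gamma}NE)''(z_0)&=\frac1\pi\int_{-1}^1E'(\zeta)\,\partial_z^2\Big[\frac{\ell(z)^{1-\gamma}}{\zeta-z}\Big]_{z=z_0}\sqrt{1-\zeta^2}\,d\zeta\\
&=\frac1\pi\int_{-1}^1E(\zeta)\,\partial_z^2\Big[\ell(z)^{1-\gamma}\frac{1-z\zeta}{(\zeta-z)^2}\Big]_{z=z_0}\frac{d\zeta}{\sqrt{1-\zeta^2}}.
\end{align*}
The integration by parts produces no boundary terms, because $E=O(|\zeta-z_0|^4)$ if $|z_0|<1$ and $E=O(|\zeta-z_0|^3)$ if $z_0=\pm1$. The last bracket is log-convex in $z$ for $z\ne\zeta$. Indeed, $\ell^{1-\gamma}$ is log-convex, and $|\zeta-z|\le1-z\zeta$ gives
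\[
\partial_z^2\log\frac{1-z\zeta}{(\zeta-z)^2}=\frac2{(\zeta-z)^2}-\frac{\zeta^2}{(1-z\zeta)^2}>0.
\]
Since $E\ge0$, the integral is nonnegative.
\end{proof}

\begin{lemma}\label{lema-derivatives}
We have $U'>0$, $U''>0$ and $U'''\ge0$ in $[-1,1]$, and $U'''\not\equiv0$.
\end{lemma}

\begin{proof}
Lemma \ref{lema-max} with $j=2$ gives $\theta:=\min UU''/U'^2\ge0$. A direct computation shows that $U^p\in\mathcal C_{\theta_1}$, where $\theta_1=\min\{\frac12,(\theta+p-1)/p\}>0$. By Lemma \ref{lema-cone}, $P_t(U^p)\in\mathcal C_{\theta_1}$ for all $t$. Then \eqref{eq-resolvent} and the Cauchy--Schwarz inequality give $\theta\ge\theta_1$. Since $\theta\ge(\theta+p-1)/p$ forces $\theta\ge1$, we have $\theta\ge\frac12$ in any case. Consequently
\[
(U^p)'''-pU^{p-1}U'''=p(p-1)U^{p-3}U'\big(3UU''+(p-2)U'^2\big)>0,
\]
and Lemma \ref{lema-max} yields $U'''\ge0$.

If $U'''\equiv0$, then the equation shows that $U^p$ is also a polynomial of degree at most two. This contradicts the last inequality.
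\end{proof}

\section{An identity of Kazdan--Warner type}\label{sect-KW}

In this section we prove Theorem \ref{th-2}. Set $\sigma=2s$, $\beta=1/(p+1)$ and
\[
c_k=(k+\beta)\big((k+1)^\sigma+\om\big)-(k+1-\beta)\big(k^\sigma+\om\big),\qquad k\ge0.
\]

\begin{lemma}\label{lema-KW}
Every even positive $2\pi$-periodic solution of \eqref{eq-main} satisfies
\[
\sum_{k\ge0}c_ku_ku_{k+1}=0.
\]
\end{lemma}

\begin{proof}
Multiply the equation $((-\De)^s+\om)u=u^p$ by $\psi=u'\sin x+\beta u\cos x$ and average. The right-hand side gives zero, because $u^p\psi=\beta(u^{p+1}\sin x)'$. The Fourier coefficients of $\psi$ are
\[
\psi_k=\tfrac12\big((k-1+\beta)u_{k-1}-(k+1-\beta)u_{k+1}\big).
\]
Using $u_{-k}=u_k$, we see that $\sum_{k\in\Z}(|k|^\sigma+\om)u_k\psi_k$ is the sum in the statement.
\end{proof}

\begin{lemma}\label{lema-coef}
Let $0<s<\frac12$, $1<p\le p_s$ and $\om\le1/(p-1)$. Then $c_0,c_1\ge0$, and there is a positive function $M$ in $(0,\infty)$ such that
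\[
c_k=(k-1)k(k+1)(k+2)\int_0^\infty e^{-k\tau}M(\tau)\,d\tau,\qquad k\ge2.
\]
\end{lemma}

\begin{proof}
We have $c_0=\beta(1-(p-1)\om)\ge0$ and $c_k=c_0+d_k$, where
\[
d_k=\big[(k+1)^{1+\sigma}-k^{1+\sigma}-1\big]-(1-\beta)\big[(k+1)^\sigma-1+k^\sigma\big].
\]
In particular $d_1=(1+\beta)4^s-2$, which is nonnegative precisely because $p\le p_s$.

The first bracket equals $(1+\sigma)\int_0^1((k+y)^\sigma-y^\sigma)\,dy$. Thus the formula $k^\sigma=C\int_0^\infty(1-e^{-kt})t^{-1-\sigma}dt$, with $C=\sigma/\Gamma(1-\sigma)$, gives
\[
d_k=\int_0^\infty(1-e^{-kt})\chi(t)\,dt,\qquad\chi(t)=C\,\frac{1+e^{-t}}{t^{1+\sigma}}\Big((1+\sigma)\frac{\tanh(t/2)}t-(1-\beta)\Big).
\]
The last factor is strictly decreasing and is negative for large $t$. Since $d_1\ge0$, there is $t_*>0$ such that $\chi>0$ in $(0,t_*)$ and $\chi<0$ in $(t_*,\infty)$.

For $k\ge2$ one checks that
\[
\frac{1-e^{-kt}}{k(k-1)}=(1-e^{-t})\int_0^\infty e^{-k\tau}w_\tau(t)\,d\tau,\qquad w_\tau(t)=\min\Big\{e^\tau,\frac{e^\tau-1}{1-e^{-t}}\Big\}.
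\]
The function $w_\tau$ is positive and nonincreasing in $t$, and strictly decreasing for $t>\tau$. Hence
\[
n(\tau):=\int_0^\infty(1-e^{-t})\chi(t)w_\tau(t)\,dt>w_\tau(t_*)\,d_1\ge0.
\]
By Fubini's theorem, $c_k/(k(k-1))$ is the Laplace transform of the positive function $c_0(e^\tau-1)+n(\tau)$. We take $M$ to be the convolution of this function with $e^{-\tau}-e^{-2\tau}$, whose Laplace transform is $1/((k+1)(k+2))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
Part (b) and the existence in part (a) are contained in Lemma \ref{lema-exist}. Suppose that $p\le p_s$, $\om\le1/(p-1)$, and that $u$ is a positive solution with a single crest. By Lemma \ref{lema-even} we may write $u=U(\cos x)$, with $U$ as in Lemma \ref{lema-derivatives}. Then $u_0>0$, and integration by parts gives
\[
u_1=\av{U'(\cos x)\sin^2x}>0,\qquad u_2=\tfrac13\av{U''(\cos x)\sin^4x}>0.
\]
So the terms $k=0,1$ in Lemma \ref{lema-KW} are nonnegative.

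For $\tau>0$ let $\Phi=P_{\tau/2}U$ and $v(x)=\Phi(\cos x)$. We have $\Phi''(\cos x)\sin^2x=v''-v'\cot x$. Integrating by parts and using Parseval's identity,
\begin{align*}
\av{\cos x\,\sin^4x\,\Phi''(\cos x)^2}&=\av{\cos x\,(v''^2-2v'^2)}\\
&=2e^{-\tau/2}\sum_{k\ge2}(k-1)k(k+1)(k+2)e^{-k\tau}u_ku_{k+1}.
\end{align*}
The left-hand side equals
\[
\frac1\pi\int_0^1z(1-z^2)^{3/2}\big(\Phi''(z)^2-\Phi''(-z)^2\big)\,dz.
\]
By Lemmas \ref{lema-kato} and \ref{lema-derivatives}, $\Phi''$ is nonnegative and nondecreasing. It is not constant, because $u_k\ne0$ for some $k\ge3$. Hence this integral is positive.

We now multiply by $e^{\tau/2}M(\tau)$ and integrate in $\tau$. The sum and the integral can be interchanged, since $M>0$ and $\sum c_k|u_ku_{k+1}|<\infty$. Lemma \ref{lema-coef} gives $\sum_{k\ge2}c_ku_ku_{k+1}>0$, which contradicts Lemma \ref{lema-KW}.
\end{proof}

\begin{corollary}\label{coro-ineq}
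Let $0<s<1$ and $p>1$. The inequality
\begin{equation}\label{eq-ineq}
\|v\|_{p+1}^2\le\|v\|_2^2+(p-1)[v]^2
\end{equation}
holds for all $v\in X$ if and only if either $s\ge\frac12$, or $s<\frac12$ and $p\le p_s$. In these cases equality holds only for constants.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{eq-fourth}. Conversely, let $v$ minimize $Q_\om$ with $\om=1/(p-1)$. By the facts recalled in Section \ref{sect-exist} and Theorems \ref{th-1} and \ref{th-2}(a), $|v|$ is constant. Hence the minimum equals $\om$, which is \eqref{eq-ineq}, and $[v]=0$.
\end{proof}

\begin{remark}
For $s\ge\frac12$, inequality \eqref{eq-ineq} is due to Beckner \cite{Be}. He proved that $\|v\|_{p+1}^2\le\sum\gamma_{|k|}|v_k|^2$, where $\gamma_0=1$ and $\gamma_{k+1}/\gamma_k=(k+1-\beta)/(k+\beta)$. The inequalities $c_k\ge0$ of Lemma \ref{lema-coef} give $\gamma_k\le1+(p-1)k^{2s}$, so \eqref{eq-ineq} can be deduced from his result also when $p\le p_s$. That argument, however, only excludes nonconstant minimizers.
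\end{remark}

\section{Arbitrary solutions for $s<\frac12$}\label{sect-all}

We return to equation \eqref{eq-norm} and to the notation of Section \ref{sect-half}. The two ranges in Theorem \ref{th-3} are treated separately.

\begin{lemma}\label{lema-small}
If $s<\frac12$ and $1<p\le\min\{2,\frac23p_s\}$, then every positive $2\pi$-periodic solution of \eqref{eq-norm} is constant.
\end{lemma}

\begin{proof}
Put $q=1+\frac32p$, $r=q/(q-2)$ and $Z(t)=1+(q-2)g(t)/t$. We claim that
\begin{equation}\label{eq-pointwise}
F(t):=1+qg(t)-\max\{Z(t),0\}^r\ge0\quad\hbox{for }t>0.
\end{equation}
We have $F(1)=0$ and $F'=q\,(g'-t^{p-2}\max\{Z,0\}^{r-1})$. Thus $F'\le0$ for $t\le t_0$. For $t>t_0$ put $y=t^{p-1}>1/p$. Then
\[
g'=\frac{py-1}{p-1}>0,\qquad Z=\frac{(3p-2)y-p}{2(p-1)}>0,
\]
the second inequality because $1<p\le2$. Moreover,
\[
\frac{d}{dy}\log\frac{g'}{t^{p-2}Z^{r-1}}=\frac{p(2-p)(y-1)^2}{(p-1)\,y\,(py-1)\,((3p-2)y-p)}\ge0,
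\]
and the logarithm vanishes at $y=1$. So $F'\le0$ for $t<1$ and $F'\ge0$ for $t>1$, which proves \eqref{eq-pointwise}.

Let $u$ be a nonconstant solution. Testing \eqref{eq-norm} with $u$ gives $[u]^2\le\av{ug(u)}$. Since $1<q-1\le p_s$, Corollary \ref{coro-ineq} applies with $q-1$ in place of $p$. Together with H\"older's inequality and \eqref{eq-pointwise}, it gives
\[
\|u\|_q^2<\|u\|_2^2+(q-2)[u]^2\le\av{u^2Z(u)}\le\|u\|_q^2\,\av{1+qg(u)}^{1/r}=\|u\|_q^2,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lema-large}
If $s<\frac12$ and $2\le p\le\frac{s}{8(1-2s)}$, then every positive $2\pi$-periodic solution of \eqref{eq-norm} is constant.
\end{lemma}

\begin{proof}
Suppose that $u$ is a nonconstant solution, and set
\[
\eta=\frac1p,\qquad\delta=\frac{1-2s}s\le\frac\eta8,\qquad\e=\frac{\delta(1-\eta)}2\le\frac{\eta(1-\eta)}{16}\le\frac1{64}.
\]
Let $\alpha=p^2/(p-1)$ and $R=1+\alpha g$, and let $[a,b]$ be the range of $R(u)$.

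\smallskip
\emph{Step 1. $R\ge0$ and $g'\le R^{1-\eta}$ in $(0,\infty)$.} For $t>t_0$,
\[
\big(R-(g')^{\frac p{p-1}}\big)'=\alpha\,(g')^{\frac1{p-1}}\Big((g')^{\frac{p-2}{p-1}}-t^{p-2}\Big).
\]
Since $g'-t^{p-1}=(t^{p-1}-1)/(p-1)$ and $p\ge2$, this derivative is nonpositive for $t<1$ and nonnegative for $t>1$. Thus $R\ge(g')^{p/(p-1)}$ for $t\ge t_0$. For $t<t_0$ we have $R(t)\ge R(t_0)\ge0$ and $g'<0$.

\smallskip
\emph{Step 2. An interpolation.} Let $A=\av{u'^2}$ and $\tau=\av{R(u)u'^2}/A\in(0,b]$. We use H\"older's inequality, then \eqref{eq-norm} and its derivative, and finally Step 1 and Jensen's inequality:
\begin{align*}
A^{1+\delta}&\le\Big(\sum|k|^{4s}|u_k|^2\Big)\Big(\sum|k|^{2+2s}|u_k|^2\Big)^\delta\\
&=\mu^2\av{g(u)^2}\big(\mu\av{g'(u)u'^2}\big)^\delta\le\av{g(u)^2}\,(A\tau^{1-\eta})^\delta.
\end{align*}
Hence $\av{g(u)^2}\ge A\tau^{-2\e}$. Since $\tau^{-2\e}\ge b^{-2\e}$ and $\tau^{-2\e}\ge1-2\e(\tau-1)$, we obtain
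\begin{equation}\label{eq-weights}
\av{W(u)u'^2}\le\av{g(u)^2}\quad\hbox{both for }W=b^{-2\e}\hbox{ and for }W=1-2\e(R-1).
\end{equation}

\smallskip
\emph{Step 3. $b<13$.} Let $m$ be the probability measure in $(a,b)$ with density proportional to $\sqrt{(b-r)(r-a)}/r$. By Step 1 and \eqref{eq-integral} with $\kappa=\alpha$,
\[
\frac2\pi\int_J\Psi(g)\,dt\ge\frac2\pi\int_{-G_-}^{G_+}\frac{\Psi(y)}{(1+\alpha y)^{1-\eta}}\,dy\ge G_+G_-\int r^\eta\,dm.
\]
So \eqref{eq-local} and \eqref{eq-weights}, with the first weight, give $\int r^\eta\,dm\le b^\e$.

Let $m_0$ be the measure corresponding to $a=0$. The density of $m$ with respect to $m_0$ is proportional to $\sqrt{\max\{1-a/r,0\}}$, which is nondecreasing. Also $\int\log r\,dm_0=\log(b/(4e))$. By Jensen's inequality,
\[
b^\e\ge\int r^\eta\,dm\ge\int r^\eta\,dm_0\ge\Big(\frac b{4e}\Big)^\eta.
\]
Since $\e\le\eta/16$, it follows that $b\le(4e)^{16/15}<13$.

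\smallskip
\emph{Step 4. Conclusion.} On the range of $u$ we now have $y:=R-1\in[-1,12]$, so the second weight $W=1-2\e y$ is positive. We use Taylor's formula and the bound
\[
\int_0^1(1-\xi)(1+\xi y)^{-1-\eta}d\xi\ge\int_0^1(1-\xi)(1+12\xi)^{-3/2}d\xi=\frac{7-\sqrt{13}}{36}>\frac1{11}
\]
to obtain
\[
(1+y)^{1-\eta}\le1+(1-\eta)y-\frac{\eta(1-\eta)}{11}y^2.
\]
Put $\kappa=1-\eta+\e\in(0,1)$. Since $\sqrt{1-2\e y}\ge1-\e y-2\e^2y^2$ and $0<1+\kappa y\le13$,
\[
\sqrt W\,(1+\kappa y)\ge1+(1-\eta)y-\e(1+26\e)y^2.
\]
Now $\e(1+26\e)\le\frac{45}{512}\eta(1-\eta)<\frac1{11}\eta(1-\eta)$. By Step 1 we get $g'<\sqrt W(1+\kappa\alpha g)$ in $J\setminus\{1\}$. Lemma \ref{lema-local} then contradicts \eqref{eq-weights}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}]
In both ranges $p$ is subcritical, so Lemma \ref{lema-exist} gives existence. Nonexistence follows from Lemmas \ref{lema-small} and \ref{lema-large}. Indeed, if $1<p\le s/(8(1-2s))$ and $p<2$, then $s>\frac8{17}$ and $p_s>3$, so Lemma \ref{lema-small} applies.
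\end{proof}

\section{Some examples}\label{sect-ex}

We finish by fixing $\la$ and letting the period vary. Consider
\begin{equation}\label{eq-example}
(-\De)^su=-u+u^p\quad\hbox{in }\R,
\end{equation}
for which positive solutions with large periods were found in \cite[Corollary 3]{BGQ}.

\begin{corollary}\label{coro-periods}
Let $s$ and $p$ be as in Theorem \ref{th-1} or Theorem \ref{th-3}. The set of minimal periods of the nonconstant positive periodic solutions of \eqref{eq-example} is exactly
\[
\big(2\pi(p-1)^{-\frac1{2s}},\,\infty\big).
\]
\end{corollary}

\begin{proof}
With $\om=(T/2\pi)^{2s}$, the map $u\mapsto\om^{1/(p-1)}u(\om^{1/(2s)}\,\cdot)$ is a bijection between $T$-periodic solutions of \eqref{eq-example} and $2\pi$-periodic solutions of \eqref{eq-main} with $\la=-\om$. The solutions in Lemma \ref{lema-exist} have a single crest, so their minimal period is $2\pi$. The conclusion follows from Theorems \ref{th-1} and \ref{th-3}.
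\end{proof}

For $p=2$, equation \eqref{eq-example} describes travelling waves of the generalized Benjamin--Ono equation. Since $p_s\ge2$ if and only if $4^s\ge\frac32$, and $p_s\ge3$ if and only if $4^s\ge\frac85$, the same change of variables gives the following.

\begin{corollary}
Let $p=2$ and $\frac16<s<1$. For every $T>2\pi$, problem \eqref{eq-example} has a positive solution with minimal period $T$ and one crest per period. It has such a solution for some $T\le2\pi$ if and only if $s<\frac12\log_2\frac32\approx0.292$. If $s\ge\frac12\log_2\frac85\approx0.339$, every positive solution with a period $T\le2\pi$ is constant.
\end{corollary}

Thus the value of $s$ at which the bifurcation changes direction, found in \cite{NLP1}, is also the threshold for waves of arbitrary amplitude with one crest per period.

\begin{thebibliography}{99}

\bibitem{AT} C. J. Amick and J. F. Toland, Uniqueness and related analytic properties for the Benjamin--Ono equation---a nonlinear Neumann problem in the plane, \emph{Acta Math.} 167 (1991), 107--126.

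\bibitem{BGQ} B. Barrios, J. Garc\'ia-Meli\'an and A. Quaas, Periodic solutions for the one-dimensional fractional Laplacian, arXiv:1803.08739.

\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, \emph{Ann. of Math.} 138 (1993), 213--242.

\bibitem{Bo} F. G. Bogo, Global classification of the flat singular Escobar--Yamabe equation, arXiv:2611.11400.

\bibitem{CCM} X. Cabr\'e, G. Csat\'o and A. Mas, Periodic solutions to integro-differential equations: variational formulation, symmetry, and regularity, arXiv:2404.06462.

\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone and Y. Yao, Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics, \emph{Invent. Math.} 218 (2019), 889--977.

\bibitem{FL} R. L. Frank and E. Lenzmann, Uniqueness of non-linear ground states for fractional Laplacians in $\R$, \emph{Acta Math.} 210 (2013), 261--318.

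\bibitem{GW} Q. Guo and X. Wang, Uniqueness results for positive harmonic functions on $\overline{\mathbb B^n}$ satisfying a nonlinear boundary condition, arXiv:1912.05568.

\bibitem{JZZ} Y. Jiang, X. Zeng and H. S. Zhou, Uniqueness and nondegeneracy of positive solutions for a class of fractional Schr\"odinger equations in $\R$, arXiv:2611.20376.

\bibitem{JLX} T. Jin, Y. Liao and J. Xiong, Classification and asymptotics for the boundary Yamabe equation with an isolated singularity, arXiv:2611.07636.

\bibitem{KW} J. L. Kazdan and F. W. Warner, Curvature functions for compact 2-manifolds, \emph{Ann. of Math.} 99 (1974), 14--47.

\bibitem{NLP1} F. Natali, U. Le and D. E. Pelinovsky, New variational characterization of periodic waves in the fractional Korteweg--de Vries equation, arXiv:1907.01412.

\bibitem{NLP2} F. Natali, U. Le and D. E. Pelinovsky, Periodic waves in the fractional modified Korteweg--de Vries equation, arXiv:2006.14398.

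\bibitem{Si} L. Silvestre, Regularity of the obstacle problem for a fractional power of the Laplace operator, \emph{Comm. Pure Appl. Math.} 60 (2007), 67--112.

\end{thebibliography}

\end{document}
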